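\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\def\O{\mathcal O}
\def\Ac{\mathcal A}
\def\Bc{\mathcal B}
\def\Cc{\mathcal C}
\def\Fc{\mathcal F}
\def\Gc{\mathcal G}
\def\Pc{\mathcal P}
\def\Yc{\mathcal Y}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\fa{\mathfrak a}
\def\fc{\mathfrak c}
\def\fd{\mathfrak d}
\def\fl{\mathfrak l}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\ft{\mathfrak t}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sha}{Sha}

\begin{document}

\title[Root numbers and polarization classes]{Root numbers and polarization classes of abelian varieties with real multiplication}
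\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Hilbert--Blumenthal abelian variety, with real multiplication by $F$, over a global function field of odd characteristic. We prove a reciprocity law which ties the root number of $A$ to its polarization module and its N\'eron model. It is an identity in the narrow class group of $F$ modulo squares and dyadic primes, and needs no hypothesis on the reduction, the rank or the Tate--Shafarevich group. We deduce a formula over $p$-adic fields and a constraint on the fields of definition of families in characteristic zero.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an abelian variety over a global field $K$ with real multiplication by a totally real field $F$ of degree $\dim A$. Its $L$-function is a product of factors indexed by the embeddings $\iota\colon F\hookrightarrow\mathbb C$, which share a root number $w(\iota A/K)=\pm1$. If $r$ is the dimension of $A(K)\otimes\Q$ over $F$, the Parity Conjecture reads
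\[(-1)^r=w(\iota A/K).\]
Melninkas \cite{Me} computed the local factors of this sign over $p$-adic fields, $p$ odd, when inertia acts through an abelian group or the reduction is potentially toric. His formulas build on work of Rohrlich \cite{Ro} and Kobayashi \cite{Ko}, and overlap with those of Bisatt \cite{Bi}.

Root numbers are usually compared with ranks. Over function fields, Trihan and Yasuda \cite{TY} proved the parity conjecture for Selmer coranks. For number fields, including recently announced results on the rank part of the Birch and Swinnerton-Dyer conjecture, see the introduction of \cite{Ge}. Here we compare root numbers with the other part of that conjecture, the formula for the leading term.

Following Gross \cite{Gr}, that formula should be an equality of ideals of $F$. Since an $L$-value generates a principal ideal, it predicts a relation in the class group. Relations of this kind have been studied by Chinburg--Pappas--Taylor \cite[Conj.~5.1]{CPT} and Dokchitser--Evans--Wiersema \cite{DEW}. Central values modulo squares over function fields are the subject of Abdurrahman--Venkatesh \cite{AV}.

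Modulo squares and away from $2$, the torsion and the Tate--Shafarevich group drop out of the predicted relation, and the regulator contributes the $r$-th power of a class attached to the polarizations of $A$. So the root number should be visible in the module structure of the N\'eron model, much as symplectic Artin root numbers are visible in the Galois module structure of rings of integers \cite{Ta}. We prove this over function fields.

\subsection{The setup and results}
Let $g=[F:\Q]$, and let $\O$ and $\fd$ be the ring of integers and the different of $F$. A \emph{Hilbert--Blumenthal variety} (HB variety) over a field $K$ is an abelian variety $A/K$ with an action of $\O$ such that $\Lie A$ is free of rank one over $K\otimes\O$. For $\dim A=g$ the last condition is automatic in characteristic zero, and also when $A$ is ordinary. The symmetric $\O$-linear maps $A\to A^\vee$ can be identified with a fractional ideal $\Pc$ whose totally positive elements are the polarizations. We call the narrow class
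\[\fc(A):=\fd\Pc\]
the \emph{polarization class} of $A$.

Let $\Cc$ be the narrow class group of $F$ modulo squares and primes above $2$. We write $\equiv$ for equality in $\Cc$. A finite $\O$-module $M$ defines the ideal $[M]:=\prod_\mu\mu^{\operatorname{length}M_\mu}$, where $\mu$ runs over the primes of $\O$.

Suppose that $K$ is the function field of a smooth projective curve $X$ over a finite field. Let $\Ac/X$ be the N\'eron model of $A$ and $\Phi_v$ its component group at $v$. We set
\[\fl(A):=\frac{[H^0(X,\Lie\Ac)]}{[H^1(X,\Lie\Ac)]},\qquad \ft(A/K_v):=[\Phi_v(k_v)].\]

\begin{thm}[Section~\ref{sect:general}]\label{thm:main}
For every HB variety $A$ over a global function field $K$ of odd characteristic,
\[\fl(A)\prod_v\ft(A/K_v)\equiv\begin{cases}1&\text{if }w(\iota A/K)=1,\\ \fc(A)&\text{if }w(\iota A/K)=-1.\end{cases}\]
In particular, if $\fc(A)\not\equiv1$, then the left-hand side determines the root number.
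\end{thm}

Wild ramification is allowed, and the Birch and Swinnerton-Dyer conjecture for $A$ is not assumed. The theorem has two consequences in characteristic zero.

\begin{thm}[Section~\ref{sect:zero}]\label{thm:padic}
Let $L/\Q_p$ be finite, with $p$ odd and unramified in $F$. Let $B/L$ be an HB variety which attains good reduction over a tame extension. Let $B'$ be its quadratic twist by a uniformizer $\varpi$, and let $\Bc,\Bc'$ be the N\'eron models. Then
\[\ft(B)\,\ft(B')\,\big[\Lie\Bc'/\sqrt\varpi\Lie\Bc\big]\equiv\begin{cases}1&\text{if the Galois image is abelian,}\\ \fc(B)&\text{otherwise,}\end{cases}\]
the image being taken on the $\ell$-adic Tate module of $B$ for some $\ell\ne p$.
\end{thm}

\begin{thm}[Section~\ref{sect:zero}]\label{thm:reflex}
Let $C$ be a smooth projective geometrically connected curve over a number field $k$, and let $A/k(C)$ be a semistable HB variety. For $\tau\colon F\hookrightarrow\overline k$, let $d_\tau$ be the degree of the $\tau$-part of $\Lie\Ac$ on $C_{\overline k}$. If $F(\sqrt a)/F$ is unramified at all finite primes and split above $2$, then $\prod_\tau\tau(a)^{d_\tau}$ is a square in $k$.
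\end{thm}

\begin{rem}
Gross's conjecture suggests an analogue of Thm.~\ref{thm:main} over number fields, with the Steinitz class of $\Lie\Ac$ and archimedean terms in place of $\fl(A)$. We do not prove it. Our argument needs the leading term formula in rank zero for auxiliary varieties over uncontrolled extensions of $K$, and we have this only over function fields.
\end{rem}

\subsection{Examples}
\begin{enumerate}
\item For elliptic curves $\Cc$ is trivial, so the phenomenon begins in dimension two.
\item For $F=\Q(\sqrt{21})$ the group $\Cc$ has order two and corresponds to $F(\sqrt{-3})$. By Thm.~\ref{thm:reflex}, a semistable family of abelian surfaces with multiplication by $\O$ and odd Hodge degree can only be defined over a number field containing $\sqrt{-3}$.
\item If $A$ is semistable, Thm.~\ref{thm:main} amounts to $\fl(A)\equiv1$, by Prop.~\ref{prop:semistable}. At additive places the Lie algebra and the root number interact, as Thm.~\ref{thm:padic} shows.
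\end{enumerate}

\subsection{The structure of the paper}
Section~\ref{sect:local} studies the local terms. Section~\ref{sect:central} deduces Thm.~\ref{thm:main} from the work of Kato and Trihan when the central value is non-zero. In Section~\ref{sect:toric} we reduce to that case, by quadratic twisting, when $A$ has a place of toric reduction. In general every twist of $A$ may have root number $-1$. Section~\ref{sect:general} gets around this by moving $A$, as a zero-cycle on a Hilbert modular variety, to a combination of points with toric places. Section~\ref{sect:zero} contains the applications.

\subsection{Notation and conventions}
Throughout, $p$ is an odd prime. A local field $L$ has ring of integers $\O_L$, uniformizer $\varpi$, and residue field $k_L$ of order $q_L$ and characteristic $p$. Frobenius elements are geometric. For commensurable $\O$-modules we put
\[[\Lambda:\Lambda']:=[\Lambda/\Lambda\cap\Lambda']\,[\Lambda'/\Lambda\cap\Lambda']^{-1}.\]
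Positive rational numbers are trivial in $\Cc$. We fix a prime $\lambda$ of $F$ above some $\ell\neq p$ and an embedding $F_\lambda\hookrightarrow\mathbb C$ extending $\iota$.

\section{Hilbert--Blumenthal varieties over local fields}\label{sect:local}

\subsection{Polarizations}\label{subs:pol}
We use the following facts from \cite[\S1]{Ra} and \cite[\S2]{DP}. For an HB variety $B$, the evaluation map $B\otimes_\O\Pc\to B^\vee$ is an isomorphism. The module $\Pc$, with its notion of positivity, is locally constant in families. In particular $\fc(B)$ is unchanged by field extensions and quadratic twists.

\subsection{Reduction and root numbers}\label{subs:red}
Let $B$ be an HB variety over a local field $L$, with N\'eron model $\Bc$ and component group $\Phi$. The group $\Bc^0_{k_L}$ is an abelian variety, a torus, or unipotent. This is \cite[Prop.~2.6]{Me}, whose proof does not use the characteristic of $L$. We speak of good, toric and additive reduction.

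Let $V(B)$ be the $\lambda$-part of $H^1(B_{\overline L},\Q_\ell)$. It is a plane over $F_\lambda$ with inverse cyclotomic determinant, so it has a root number $w(B)=(-1)^{\epsilon(B)}$ independent of the additive character. Good reduction and non-split toric reduction give $w=1$, and split toric reduction gives $w=-1$. The twist by $d$ of a variety with good reduction has $w=(d,-1)$, the Hilbert symbol.

Suppose that $B$ has good reduction over a tame Galois extension with group $G$ and inertia group $I$. Let $\Bc_1$ be the good model and $\overline B$ its geometric special fibre. By Edixhoven \cite[Thm.~4.2 and \S5]{Ed}, $\Bc$ is the fixed scheme of $G$ in the Weil restriction of $\Bc_1$, and
\begin{equation}\label{eq:edix}
\Lie\Bc=(\Lie\Bc_1)^G,\qquad\Phi(\overline k_L)=\pi_0(\overline B^{\,I}).
\end{equation}

\begin{lem}\label{lem:points}
The polynomial $P(T):=\det(1-T\Frob\mid V(B)^{I_L})$ has coefficients in $\O$, and $[\Bc^0(k_L)]$ is generated by the totally positive number $q_LP(1/q_L)$.
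\end{lem}

\begin{proof}
The length of a finite $\O_\mu$-module is determined by its order, so it suffices to count points in $\mu$-primary parts.

In the toric case the character group is an invertible $\O$-module on which Frobenius acts by $\pm1$, and both sides are $(q_L\mp1)$. In the additive case $P=1$. The $\fp$-part of $\Bc^0_{k_L}$, for $\fp\mid p$, is connected unipotent of dimension $[F_\fp:\Q_p]$, so $[\Bc^0(k_L)]=(q_L)$.

In the good case let $\pi$ be the Frobenius endomorphism and $\pi^\dagger$ its Rosati dual. Then $a=\pi+\pi^\dagger$ lies in $\O$ and $P=1-aT+q_LT^2$. The number $(1-\pi)(1-\pi^\dagger)=q_L+1-a$ is totally positive. The kernels of the two factors have $\mu$-parts of the same order, and the $\mu$-divisible group has height twice the degree of $F_\mu$. Hence $[\ker(1-\pi)]=(q_L+1-a)$.
\end{proof}

\subsection{The local defect}
Let $s$ be a basis of $\Lie B$ over $L\otimes\O$, and put $\Lambda_s:=(\O_L\otimes\O)s$. We define
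\[\delta(B,s):=[\Lie\Bc:\Lambda_s]\;\ft(B)\;\fc(B)^{\epsilon(B)}\in\Cc.\]
Every $\O$-stable lattice $\Lambda\subset\Lie B$ satisfies $[\Lambda/\varpi\Lambda]=(q_L)$. Thus $\delta(B,s)$ does not change when $s$ is multiplied by an element of $L^\times$.

\begin{prop}\label{prop:semistable}
If $B$ is semistable, then $\delta(B,s)\equiv[\Lie\Bc:\Lambda_s]$.
\end{prop}

\begin{proof}
Only toric reduction needs an argument. Identify the character group of $\Bc^0_{k_L}$ with a fractional ideal $\fa$. By \ref{subs:pol}, the corresponding group for $B^\vee$ is $\fa\Pc^{-1}$. Grothendieck's monodromy pairing between them is $\O$-balanced, so it equals $\Tr_{F/\Q}(\nu xy)$ for some $\nu\in F$. It becomes positive definite under a polarization, so $\nu$ is totally positive. By \cite[IX, 11.5]{SGA}, the group $\Phi(\overline k_L)$ is the cokernel of
\[\nu\colon\fa\Pc^{-1}\to\Hom(\fa,\Z)=\fa^{-1}\fd^{-1}.\]
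In the split case $\ft(B)=\nu\fa^2\Pc^{-1}\fd\equiv\fc(B)$ and $w(B)=-1$. In the non-split case Frobenius acts by $-1$, so $\Phi(k_L)$ is killed by $2$, and $w(B)=1$.
\end{proof}

For $d\in L^\times$, the Lie algebra of the quadratic twist $B^d$ has the basis $s^d:=\sqrt d\,s$. We write $(d,-1)=(-1)^{\epsilon(d)}$.

\begin{lem}\label{lem:twist}
We have $\delta(B^d,s^d)\equiv\delta(B,s)\,\fc(B)^{\epsilon(d)}$ in each of the following cases:
\begin{enumerate}
\item $d$ is a square;
\item $B$ is semistable and $d$ is a unit;
\item $B$ has good reduction.
\end{enumerate}
\end{lem}

\begin{proof}
The statement depends only on $d$ modulo squares, which gives (1). In case (2) we have $(d,-1)=1$. N\'eron models commute with unramified base change, so $B^d$ is semistable and has the same Lie index as $B$. We conclude by Prop.~\ref{prop:semistable}.

For (3) we may now take $d=\varpi$. By \eqref{eq:edix}, the N\'eron model of $B^d$ has Lie algebra $\sqrt d\,\Lie\Bc$ and component group $\overline B[2]$. Its root number is $(d,-1)$.
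\end{proof}

\begin{prop}\label{prop:constancy}
Let $(B_t)$ be a family of HB varieties over a smooth $L$-variety $T$, and let $s$ be a basis of its Lie algebra over $\O_T\otimes\O$. Then $\delta(B_t,s_t)$ is locally constant on $T(L)$.
\end{prop}

\begin{proof}
We work near $t_0\in T(L)$ and begin with the root number. Each Galois module $B_t[\ell^n]$ is locally constant in $t$. So the trace on $V(B_t)$ of a fixed element of the Weil group is continuous in $t$. Its eigenvalues are roots of a rational polynomial of degree $2g$ whose coefficients have bounded size and denominators \cite[IX, 4.3]{SGA}. The trace therefore takes finitely many values and is locally constant.

Near $t_0$, a fixed open subgroup of inertia acts trivially on $B_t[\ell^2]$, hence unipotently on $V(B_t)$. By the Cayley--Hamilton theorem, the semisimplification of $V(B_t)$ is then determined by the traces of $i$ and $i\Frob$ for finitely many $i\in I_L$. So it is locally constant. It determines the Weil--Deligne representation, since the monodromy is non-zero exactly when the two Frobenius eigenvalues have different absolute values. Thus $w(B_t)$ is locally constant.

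Next, choose analytic charts $\theta_t$ from a neighbourhood of $0$ in $\Lie B_t$ to $B_t(L)$, tangent to the identity and analytic in $t$. In these charts the group law and the action of $\O$ are linear up to terms of order two. Hence there is an $m_0$ such that, for $m\geq m_0$ and $t$ near $t_0$, the set $G_{m,t}:=\theta_t(\varpi^m\Lambda_{s_t})$ is an $\O$-submodule and $[G_{m,t}/G_{m+1,t}]=(q_L)$.

For fixed $t$, compare $\theta_t$ with the chart given by the formal group of $\Bc_t$. The two agree to first order, so for large $m$
\[[B_t(L)/G_{m,t}]=\ft(B_t)\,[\Bc_t^0(k_L)]\,(q_L)^{m-1}\,[\Lie\Bc_t:\Lambda_{s_t}].\]
By Lemma~\ref{lem:points}, $[B_t(L)/G_{m_0,t}]\equiv\ft(B_t)[\Lie\Bc_t:\Lambda_{s_t}]$.

It remains to see that the finite module $B_t(L)/G_{m_0,t}$ is locally constant. Extend coset representatives at $t_0$ to analytic sections $x_i(t)$. The family is proper and the $G_{m_0,t}$ form a compact open tube, so the cosets of the $x_i(t)$ still partition $B_t(L)$ for $t$ near $t_0$. The finitely many relations describing addition and the action of generators of $\O$ are open conditions, so they persist.
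\end{proof}

\section{Non-vanishing central values}\label{sect:central}

Until the end of Section~\ref{sect:general}, $K$ is the function field of a geometrically connected curve $X/\F_q$ of characteristic $p$, and $A/K$ is an HB variety.

\subsection{The global defect}
Let $s$ be a basis of $\Lie A$. The product of the indices $[\Lie\Ac_v:\Lambda_s]$ is the quotient of the Euler characteristics of $\Lie\Ac$ and $\O_X\otimes\O$. The second of these is a power of $(p)$. Therefore
\begin{equation}\label{eq:global}
\delta(A):=\prod_v\delta(A/K_v,s)\equiv\fl(A)\,\fc(A)^{(1-w(\iota A/K))/2}\prod_v\ft(A/K_v).
\end{equation}
This class is independent of $s$, and Thm.~\ref{thm:main} says that it is trivial.

\subsection{The $L$-function}\label{subs:L}
For the rest of this section we assume that $V=V(A)$ is geometrically irreducible over $\overline\Q_\ell$. This holds if $A$ has a toric place. Indeed, $V$ is geometrically semisimple \cite{De80}, and its monodromy then contains a nontrivial unipotent element. The same argument shows that $V$ stays irreducible over every finite extension.

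Write $j_*V$ for the middle extension to $X$ and put $H:=H^1(X_{\overline\F_q},j_*V)(1)$. This space carries an invariant non-degenerate symmetric form and is pure of weight zero \cite{De80}. The polynomial $\det(1-T\Frob\mid H)$ is an Euler product, so it has coefficients in $F$ by Lemma~\ref{lem:points}. We denote its value at $T=1$ by $L(A)$. The product formula \cite[3.2.1.1]{La} gives
\begin{equation}\label{eq:sign}
w(\iota A/K)=\det(-\Frob\mid H).
\end{equation}

\begin{thm}[Kato--Trihan]\label{thm:KT}
If $L(A)\neq0$, then $A(K)$ and $\Sha(A)$ are finite, and
\begin{equation}\label{eq:KT}
L(A)\,\O=\frac{[\Sha(A)]}{[A(K)]\,[A^\vee(K)]}\;\fl(A)\prod_v\ft(A/K_v).
\end{equation}
\end{thm}

\begin{proof}
The finiteness statements and the norm of \eqref{eq:KT} are proved in \cite{KT}. That computation is made one rational prime $l$ at a time. We explain why it also gives the exponent of each $\mu\mid l$.

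Let $U\subset X$ be a dense open set of good reduction, $S$ its complement, and $L_U(A)$ the central value without the Euler factors at $S$. For suitable open pro-$p$ subgroups $W_v\subset A(K_v)$, the arithmetic cohomology groups $H^i$ of \cite[\S2]{KT} are finite in our situation. The group $H^2$ is dual to $A^\vee(K)$, and there is an exact sequence
\[0\to H^0\to A(K)\to\bigoplus_{v\in S}A(K_v)/W_v\to H^1\to\Sha(A)\to0.\]
In \cite[\S3]{KT} their $l$-parts are placed in a long exact sequence with the map $1-\varphi$ on \'etale cohomology if $l\ne p$, and on crystalline cohomology if $l=p$. For $l=p$ a second long exact sequence brings in the volume of $W=\prod W_v$, as the Euler characteristic of a coherent sheaf of Lie algebras. Comparing orders shows that the alternating product of the determinants of $1-\varphi$ has the same $l$-adic valuation as
\[\operatorname{vol}(W)\,\#H^1/(\#H^0\,\#H^2).\]

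These objects are built from torsion subgroups, N\'eron models and Dieudonn\'e crystals of $A$, over $K$ and over a Galois extension where $A$ is semistable. They are functorial in $A$. So $\O\otimes\Z_l$ acts on all the sequences, and we may apply the idempotent of $\O_\mu$ to them before comparing orders. Frobenius at a closed point of $U$ has the same $\O$-characteristic polynomial on all Tate and Dieudonn\'e modules. By the trace formula, the product of determinants thus becomes $N_{F_\mu/\Q_l}L_U(A)$. Orders of finite $\O_\mu$-modules determine their lengths. Restoring the Euler factors at $S$ by Lemma~\ref{lem:points}, we obtain the $\mu$-part of \eqref{eq:KT}.
\end{proof}

\begin{prop}\label{prop:rank0}
If $L(A)\ne0$, then $\delta(A)\equiv1$.
\end{prop}

\begin{proof}
The eigenvalues of Frobenius on $H$ are stable under inversion and different from $1$, so $w(\iota A/K)=1$ by \eqref{eq:sign}. Under any real embedding of $F$, the polynomial $\det(1-T\Frob\mid H)$ has no zero on $[0,1]$. Hence $L(A)$ is totally positive. Also $A^\vee(K)=A(K)\otimes\Pc$, so the denominator in \eqref{eq:KT} is a square.

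It remains to show that $\Sha(A)_\mu$ has even length for $\mu\nmid2$. Choose a polarization generating $\Pc$ at $\mu$. The Cassels--Tate pairing then gives a perfect pairing on $\Sha(A)_\mu$ \cite[I.6, III.9]{Mi}. It is antisymmetric \cite{PS}, and $\O$-balanced by functoriality. Since $\mu$ is odd, every cyclic submodule is isotropic. A maximal isotropic submodule is therefore its own orthogonal, and the length is even.
\end{proof}

\section{The case of a toric place}\label{sect:toric}

We suppose that $A$ has toric reduction at a place $v_0$. Let $S$ be a non-empty finite set of places which contains all the other bad places but not $v_0$. Let $M$ be an even integer divisible by the degree of each bad place and by the order of Frobenius on each $\Phi_v(\overline k_v)$. A constant field extension of degree congruent to $1$ modulo $M$ will be called \emph{admissible}.

\begin{lem}\label{lem:admissible}
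An admissible extension does not change $\delta(A)$.
\end{lem}

\begin{proof}
Let $m$ be its degree. The bad places stay inert and keep their Tamagawa ideals. The ideal $\fl(A)$ and, by \eqref{eq:sign}, the root number are raised to the odd power $m$.
\end{proof}

\begin{lem}\label{lem:function}
Let $x_0$ be a geometric point above $v_0$. After an admissible extension there is an $f\in K$ such that:
\begin{enumerate}
\item the poles of $f$ are the places of $S$, and $-f$ is a square in $K_v$ for $v\in S$;
\item $f-f(x_0)$ has simple zeros, and $x_0$ is its only zero above $v_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=n\sum_{v\in S}v$ have degree at least $2g_X+2$, where $g_X$ is the genus. By Riemann--Roch, some $f_0\in H^0(X,\O_X(2D))$ has polar divisor $2D$ and satisfies (1). So does $f=f_0+h$ for every $h\in H^0(X,\O_X(D))$.

Over $\overline\F_q$, this space surjects onto the functions on any subscheme of length three of $X\setminus S$. For each $x\ne x_0$, a double zero of $f-f(x_0)$ at $x$ is therefore a condition of codimension two on $h$. A double zero at $x_0$, or a zero at another point above $v_0$, has codimension one. So (2) holds on a dense open subset of an affine space, which has points over all large finite fields.
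\end{proof}

\begin{lem}\label{lem:reflection}
Let $E$ be a non-degenerate quadratic space in characteristic zero, and let $\Gamma\subset\mathrm O(E)$ be an irreducible subgroup containing a reflection. Then every coset $\Gamma\gamma\subset\mathrm O(E)$ contains an element with no non-zero fixed vector.
\end{lem}

\begin{proof}
Choose $\gamma$ in the coset whose fixed space $E^\gamma$ has minimal dimension, and suppose $E^\gamma\ne0$. The roots of the reflections in $\Gamma$ span $E$, so one of them, $\alpha$, is not orthogonal to $E^\gamma$. If $s_\alpha\gamma x=x$, then $\gamma x-x$ is a multiple of $\alpha$. It is also orthogonal to $E^\gamma$, hence zero. So the fixed space of $s_\alpha\gamma$ is $E^\gamma\cap\alpha^\perp$, which contradicts minimality.
\end{proof}

The one-parameter families of twists used next are those of Katz \cite{Ka02}.

\begin{prop}\label{prop:nonvanishing}
After an admissible extension there is a $d\in K^\times$, a unit at $v_0$ and a square at each $v\in S$, such that $L(A^d)\neq0$.
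\end{prop}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:function}, put $b=f(x_0)$, and let $\Fc:=f_*j_*V$ on $\mathbb A^1$, with coefficients extended to $\overline\Q_\ell$. Inertia at $b$ acts on $\Fc$ by transvections. Over the Galois closure of $f$, the sheaf $\Fc$ is the sum of the conjugates of $V$. These are irreducible by \ref{subs:L}, and inertia at $b$ acts non-trivially on exactly one of them. They are thus pairwise non-isomorphic, so $\Fc$ is geometrically irreducible.

Let $\Gc$ be the middle convolution of $\Fc$ with the quadratic Kummer sheaf $\mathcal L$. Since $\Fc$ is irreducible of generic rank at least two, the following hold by \cite[\S\S2.8--2.9]{Ka96} and \cite[\S4.1]{Ka02}.
\begin{enumerate}
\item $\Gc$ is geometrically irreducible.
\item On a dense open set $T\subset\mathbb A^1$, it is lisse with stalks $H^1(X_{\overline\F_q},j_*(V\otimes\mathcal L(t-f)))$.
\item At the tame point $b$ we have $\Gc/\Gc^{I_b}\cong(\Fc/\Fc^{I_b})\otimes\mathcal L$.
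\end{enumerate}
We remove $f(v_0)$ from $T$. Poincar\'e duality makes $\Gc(1)$ an orthogonal representation of $\pi_1(T)$. By (3), its geometric monodromy contains a reflection.

By Lemma~\ref{lem:reflection}, some $\gamma\in\pi_1(T)$ of degree one satisfies $\det(1-\gamma)\ne0$ on $\Gc(1)$. This condition is open. By Chebotarev's theorem it holds for the Frobenius of a closed point $t\in T$ of degree congruent to $1$ modulo $M$. Over the residue field of $t$, put $d=t-f$. Then $L(A^d)\neq0$ by (2), $d$ is a unit at $v_0$, and $d=-f(1-t/f)$ is a square at each $v\in S$.
\end{proof}

\begin{thm}\label{thm:toric}
If $A$ has a place of toric reduction, then $\delta(A)\equiv1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:admissible} we may assume that $K$ contains an element $d$ as in Prop.~\ref{prop:nonvanishing}. Lemma~\ref{lem:twist} applies at every place, and $\prod_v(d,-1)_v=1$. Hence $\delta(A)\equiv\delta(A^d)$, which is trivial by Prop.~\ref{prop:rank0}.
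\end{proof}

\section{The general case}\label{sect:general}

Now let $A/K$ be any HB variety. We first place it in a degenerating family.

\begin{prop}\label{prop:curve}
There are a regular projective geometrically integral curve $Y/K$, a smooth dense open set $U\subset Y$, and a family $B/U$ of HB varieties of class $\fc(A)$ such that:
\begin{enumerate}
\item $B_\xi\cong A$ for some $\xi\in U(K)$;
\item $\Lie B$ has a basis $s$ over $\O_U\otimes\O$;
\item $B$ extends to a semi-abelian scheme over $Y$ whose fibre at some closed point $z$ is not abelian.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal M/K$ classify $\Pc$-polarized HB varieties $B$ with an $\O$-linear isomorphism $B[4]\cong A[4]$ respecting the Weil pairings. It is a twist of the usual Hilbert modular variety, so it is smooth, quasi-projective and geometrically irreducible of dimension $g$ \cite{Ra,DP}. The variety $A$ defines a point $\xi\in\mathcal M(K)$.

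A positive element of $\Pc$ gives a map from $\mathcal M$ to a coarse moduli space $\mathcal S$ of polarized abelian varieties. Fix a projective compactification $\overline{\mathcal S}$. A polarized variety over a discretely valued field specializes into $\mathcal S$ exactly when it has potentially good reduction. The Tate objects of \cite[\S4]{Ra} therefore show that the closure of the image of $\mathcal M$ meets $\overline{\mathcal S}\setminus\mathcal S$. Taking the closure of a graph and blowing up, we obtain a projective compactification $\overline{\mathcal M}\to\overline{\mathcal S}$ in which the preimage of the boundary is a non-empty Cartier divisor $Z$.

Since $K$ is infinite, Bertini's theorems \cite{Jo,KA} give $g-1$ hypersurfaces through $\xi$ that cut out a geometrically irreducible curve, smooth inside $\mathcal M$. This curve meets $Z$. Let $Y$ be its normalization and $z$ a point above $Z$. Take for $U$ a neighbourhood of $\xi$ on which (2) holds. As $B[4]$ is unramified on $Y$, the reduction is semistable everywhere \cite[IX, 4.7]{SGA}. It is not good at $z$.
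\end{proof}

For a divisor $D\subset U$ which is \'etale over $K$, we put $\delta(D):=\prod_{y\in D}\delta(B_y/K(y))$.

\begin{prop}\label{prop:moving}
If $D\subset U$ is \'etale over $K$ and of sufficiently large degree, then $\delta(D)\equiv1$.
\end{prop}

\begin{proof}
We assume that $|D|$ has no base point. Let $1,h_1,\dots,h_n$ be a basis of $H^0(Y,\O_Y(D))$. For $x\in K^n$ let $D_x$ be the zero divisor of the section $1+\sum x_ih_i$, so that $D_0=D$. We will find $x$ such that $\delta(D_x)\equiv\delta(D)$ and every point of $D_x$ has a toric place.

\emph{Step 1: a model.} Choose a non-constant $\phi\in K(Y)$ whose only pole is $z$. For $\fp\mid p$ write $k_\fp=\O/\fp$. Take a non-empty finite set $S$ of places of $K$, with ring of $S$-integers $R$, so large that:
\begin{enumerate}
\item $Y$ extends to a flat projective $R$-scheme $\Yc$ with geometrically integral fibres;
\item $B$ extends to a semi-abelian scheme $\Bc/\Yc$ with $\O$-action;
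\item $\O_Y(D)$ extends to $\Yc$, and $1,h_1,\dots,h_n$ give a basis of its sections on every fibre;
\item $\phi$ is regular outside the closure of $z$;
\item each $R\otimes_{\F_p}k_\fp$ is a product of principal ideal domains.
\end{enumerate}
Fix a place $\infty\notin S$ of even degree. Let $\Omega$ be a small compact neighbourhood of $0$ in $\prod_{v\in S}K_v^n$. Let $\Xi$ be the set of $x\in K^n\cap\Omega$ which are integral outside $S\cup\{\infty\}$. By Riemann--Roch, $\Xi$ is Zariski dense in $K^n$.

\emph{Step 2: the places above $S$.} If $\Omega$ is small enough, $D_x$ lies in $U$ and is \'etale for $x\in\Xi$. By the implicit function theorem, $D_x\otimes K_v\cong D\otimes K_v$ for $v\in S$, and corresponding points are close. By Prop.~\ref{prop:constancy}, after shrinking $\Omega$ the places above $S$ contribute equally to $\delta(D_x)$ and $\delta(D)$, both being computed with the basis $s$.

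\emph{Step 3: the other places.} At a place of $K(y)$ not above $S$, the pullback of $\Bc$ is the identity component of the N\'eron model of $B_y$. By Prop.~\ref{prop:semistable}, only the Lie index contributes. The total contribution of these places to $\delta(D_x)$ is thus an ideal $\prod_{\fp\mid p}\fp^{n_\fp(x)}$. We claim that $n_\fp(x)-n_\fp(0)$ is even.

Write the $\fp$-part of $\O/p$ as $k_\fp[u]/(u^e)$. The $\fp$-part of $\Lie\Bc$ is a vector bundle of rank $e$ on $\Yc\otimes_{\F_p}k_\fp$. Its determinant is trivialized over $U\otimes k_\fp$ by $\sigma=s\wedge us\wedge\dots\wedge u^{e-1}s$. The exponent of $\fp$ in a Lie index is the order of vanishing of $\sigma$, counted with residue degrees over $k_\fp$.

By (1) and (3), the universal member of the linear system is finite and flat over $\mathbb P^n_R$. The norm of the determinant bundle along it is a line bundle on $\mathbb P^n_R\otimes k_\fp$. By (5), it is isomorphic on each connected component to some $\O(m)$. There the norm of $\sigma$ has the form $Q(x)X_0^m$, where $X_0$ is the first homogeneous coordinate and $Q$ is a rational function, invertible at $x=0$.

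Let $K'$ be the factor of $K\otimes k_\fp$ corresponding to this component, and put $f_w=[k_w:k_\fp]$ for a place $w$ of $K'$. Norms are compatible with orders of vanishing, so the component contributes
\[\sum_{w\nmid S}f_w\ord_wQ(x)+m\,\max(0,-\ord_\infty x_1,\dots,-\ord_\infty x_n)\sum_{w\mid\infty}f_w\]
to $n_\fp(x)$. The last sum is a multiple of $\deg\infty$, hence even. By the product formula, the first sum equals $-\sum_{w\mid S}f_w\ord_wQ(x)$, which is constant on $\Xi$ when $\Omega$ is small. This proves the claim. With Step 2, it gives $\delta(D_x)\equiv\delta(D)$ for all $x\in\Xi$.

\emph{Step 4: finding toric places.} Let $y$ be a point of some $D_x$, $x\in\Xi$, such that $B_y$ has no toric place. The fibres of $\Bc$ along the closure of $z$ are not abelian, so the closure of $y$ does not meet that of $z$. By (4), $\phi(y)$ is integral over $R$. It is bounded at the places above $S$, because $y$ is close to a point of $D$, and its degree over $K$ is at most $\deg D$. So its minimal polynomial lies in a finite set, and there are only finitely many such $y$.

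As $|D|$ has no base point and $\Xi$ is Zariski dense, some $D_x$ with $x\in\Xi$ avoids all these points. Then $\delta(D_x)\equiv1$ by Thm.~\ref{thm:toric}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Choose an \'etale divisor $D\subset U\setminus\{\xi\}$ of large degree. Applying Prop.~\ref{prop:moving} to $D$ and to $D+\xi$ gives $\delta(A)\equiv1$. By \eqref{eq:global}, this is the theorem.
\end{proof}

\section{Consequences in characteristic zero}\label{sect:zero}

\begin{proof}[Proof of Thm.~\ref{thm:padic}]
Write $k=k_L$ and $q=q_L$. Choose an even $e$ prime to $p$ such that $B$ has good reduction over $L_1=L^{\mathrm{ur}}(\varpi^{1/e})$. Since $p$ is unramified in $F$, the special fibre $\overline B$ of the good model $\Bc_1$ is an HB variety, of class $\fc(B)$. The group
\[G=\Gal(L_1/L)\cong\Gal\big(\overline k(t^{1/e})/k(t)\big)\]
acts semilinearly on $\overline B$. The diagonal action descends $\overline B\otimes\overline k(t^{1/e})$ to an HB variety $A/k(t)$, with good reduction outside $0$ and $\infty$.

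At $t=0$, the pair $(A,A^t)$ has the same local invariants as $(B,B')$. For the Tamagawa ideals this follows from \eqref{eq:edix}. For the root numbers it holds because the tame representations of $G$ and the residue fields agree \cite[\S3.7]{De84}. For the Lie algebras, let $\eta$ be the character of $G$ on $\sqrt\varpi$. By \eqref{eq:edix}, the module $\Lie\Bc'/\sqrt\varpi\Lie\Bc$ is the $\eta$-eigenspace of $\Lie\Bc_1/\sqrt\varpi\Lie\Bc_1$. Its composition factors depend only on the $G$-module $\Lie\overline B$.

Now compare $A$ with its twist by $d=t(t+1)$. At $0$ this is the twist by $t$, and at $\infty$ it is trivial. Lemma~\ref{lem:twist} applies at every place other than $0$, and the Hilbert symbols at those places have product $(-1)^{(q-1)/2}$. Thm.~\ref{thm:main} gives $\delta(A)\equiv\delta(A^d)$, so
\[\ft(B)\,\ft(B')\,\big[\Lie\Bc'/\sqrt\varpi\Lie\Bc\big]\equiv\fc(B)^\kappa,\qquad(-1)^\kappa=w(B)\,w(B')\,(-1)^{\frac{q-1}2}.\]

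It remains to compute $\kappa$. Inertia acts on $V(B)$ through a character $\chi$ and its inverse. The order of $\chi$ divides $N$, where $N=q-1$ if the Galois image is abelian and $N=q+1$ otherwise. Write $\chi=\psi^a$ with $\psi$ a tame character of order $N$. By \cite[Thms.~4.1 and 4.6]{Me}, the root number is $(-1)^a$ in the first case and $-(-1)^a$ in the second. Twisting by $\eta$ replaces $a$ with $a+N/2$. Hence $w(B)w(B')=(-1)^{N/2}$, and $\kappa$ is odd exactly when the image is non-abelian.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:reflex}]
The function $\tau\mapsto d_\tau$ is invariant under $\Gal(\overline k/k)$, so $b:=\prod_\tau\tau(a)^{d_\tau}$ lies in $k^\times$. By class field theory, $F(\sqrt a)/F$ defines a character $\chi$ of $\Cc$.

Spread out $C$ and the semi-abelian scheme $\Ac^0$. For all but finitely many primes $\fq$ of $k$ of degree one, with residue field $\F_p$, reduction gives a semistable HB variety $A_\fq$ over $\F_p(C_\fq)$. Thm.~\ref{thm:main} and Prop.~\ref{prop:semistable} show that $\fl(A_\fq)\equiv1$.

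Fix a prime of $\overline k$ above $\fq$. Each $\tau$ then induces a prime $\fp\mid p$ of $F$, and $d_\tau=:d_\fp$ depends only on $\fp$. By Riemann--Roch, $\fl(A_\fq)\equiv\prod_\fp\fp^{d_\fp}$. Moreover, $\chi(\fp)$ is the Legendre symbol of $N_{k_\fp/\F_p}(a)$, and this norm is the reduction of the product of the $\tau(a)$ over the $\tau$ inducing $\fp$. Hence
\[\Big(\frac b\fq\Big)=\prod_{\fp\mid p}\chi(\fp)^{d_\fp}=1.\]
Primes of degree one have density one, so $b$ is a square by Chebotarev's theorem.
\end{proof}

\begin{thebibliography}{DEW}

\bibitem[AV]{AV} A. Abdurrahman and A. Venkatesh, \emph{Symplectic Reidemeister torsion and symplectic $L$-functions}, arXiv:2303.13436.

\bibitem[Bi]{Bi} M. Bisatt, \emph{Explicit root numbers of abelian varieties}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[CPT]{CPT} T. Chinburg, G. Pappas and M. J. Taylor, \emph{Cubic structures, equivariant Euler characteristics and lattices of modular forms}, arXiv:math/0309327.

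\bibitem[De80]{De80} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES 52 (1980).

\bibitem[De84]{De84} P. Deligne, \emph{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[DP]{DP} P. Deligne and G. Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compositio Math. 90 (1994).

\bibitem[DEW]{DEW} V. Dokchitser, R. Evans and H. Wiersema, \emph{On a BSD-type formula for $L$-values of Artin twists of elliptic curves}, J. Reine Angew. Math. 773 (2021).

\bibitem[Ed]{Ed} B. Edixhoven, \emph{N\'eron models and tame ramification}, Compositio Math. 81 (1992).

\bibitem[Ge]{Ge} T. Gehrunger, \emph{The Parity Conjecture for semistable genus-$2$ Jacobians}, arXiv:2612.48326.

\bibitem[Gr]{Gr} B. H. Gross, \emph{On the conjecture of Birch and Swinnerton-Dyer for elliptic curves with complex multiplication}, in Number theory related to Fermat's last theorem, Birkh\"auser, 1982.

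\bibitem[Jo]{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[KT]{KT} K. Kato and F. Trihan, \emph{On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$}, Invent. Math. 153 (2003).

\bibitem[Ka96]{Ka96} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, 1996.

\bibitem[Ka02]{Ka02} N. M. Katz, \emph{Twisted $L$-functions and monodromy}, Ann. of Math. Stud. 150, 2002.

\bibitem[KA]{KA} S. L. Kleiman and A. B. Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).

\bibitem[Ko]{Ko} S. Kobayashi, \emph{The local root number of elliptic curves with wild ramification}, Math. Ann. 323 (2002).

\bibitem[La]{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem[Me]{Me} L. Melninkas, \emph{On the root numbers of abelian varieties with real multiplication}, arXiv preprint, 2019.

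\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., 2006.

\bibitem[PS]{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999).

\bibitem[Ra]{Ra} M. Rapoport, \emph{Compactifications de l'espace de modules de Hilbert--Blumenthal}, Compositio Math. 36 (1978).

\bibitem[Ro]{Ro} D. E. Rohrlich, \emph{Galois theory, elliptic curves, and root numbers}, Compositio Math. 100 (1996).

\bibitem[SGA]{SGA} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. I} (SGA 7 I), Lecture Notes in Math. 288, 1972.

\bibitem[Ta]{Ta} M. J. Taylor, \emph{On Fr\"ohlich's conjecture for rings of integers of tame extensions}, Invent. Math. 63 (1981).

\bibitem[TY]{TY} F. Trihan and S. Yasuda, \emph{The $\ell$-parity conjecture for abelian varieties over function fields of characteristic $p>0$}, Compos. Math. 150 (2014).

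\end{thebibliography}

\end{document}
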